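\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OO}{\mathcal O}

\title{Splitting of Lax pairs and the general local solution\\ of BKM systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the Lax pairs of Konyaev and Matveev to integrate locally the BKM systems of all four types. The potential in these pairs is rational in the spectral parameter, and its poles may be multiple and may move. We prove that a solution splits into independent blocks, one for each singular point, and that arbitrary blocks can be assembled into a solution. Both operations consist of a linear Riemann--Hilbert problem and finitely many scalar implicit equations. Only one block depends on time. For types I and III it is explicit. For types II and IV it solves a coupled KdV system, which is the KdV equation itself when the flow corresponds to a simple root.
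\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{d'Alembert formula} for a PDE is a rule that builds its general solution from simpler independent pieces. For $u_{\xi\eta}=0$ the pieces are two functions of one variable and the rule is addition. I.\,M.~Krichever \cite{Kr} found such a rule for the sine-Gordon and principal chiral field equations. There the pieces are attached to the poles of the Lax pair, and addition is replaced by a linear Riemann--Hilbert problem.

The Lax pair of the KdV equation comes from the Sturm--Liouville equation
\begin{equation}\label{SL}
\psi_{xx}=U(x,t,\mu)\,\psi
\end{equation}
with $U=\frac12(\mu-v)$. It has the single pole $\mu=\infty$, so there is nothing to split. Now take $U=\frac12\bigl(\mu-v-\frac{w}{\mu-p}\bigr)$. The corresponding system is
\begin{equation}\label{example}
\begin{aligned}
v_t&=\tfrac12v_{xxx}+\tfrac32vv_x+w_x,\\
w_t&=(p+\tfrac12v)w_x+(v_x+p_x)w,\qquad p_t=(p+\tfrac12v)p_x .
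\end{aligned}
\end{equation}
For $p\equiv0$ it is the Ito system. In general the second pole $\mu=p(x,t)$ moves. It will follow from our results that every smooth local solution of \eqref{example} is built from one solution of the KdV equation and two functions of one variable, and that any such data give a solution.

System \eqref{example} belongs to the family of BKM systems, introduced by Bolsinov, Konyaev and Matveev \cite{BKM}. Konyaev and Matveev \cite{KM} found Lax pairs of the form \eqref{SL}, with $U$ rational in $\mu$, for the whole family. They proposed to develop the inverse scattering method for these pairs, and noted that they had not found the case of moving poles in the literature.

We carry out the local part of this programme by proving a d'Alembert formula for all BKM systems. For data analytic in $x$ it needs no genericity assumption: the poles may be multiple or non-real, and may collide with each other. If the poles are real, distinct and at most double, it also holds for $C^\infty$ data. It gives the general local solution of types I and III in terms of arbitrary functions. It reduces types II and IV, together with their Cauchy problem, to a coupled KdV system. At a simple root this system is KdV, whatever the number of components, and the classical inverse scattering method applies.

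Let us compare this with earlier work. Finite-gap solutions of BKM systems without moving poles were constructed in \cite{BKMred}. For some of these systems they approximate arbitrary jets of initial data \cite{QS}. Further solutions come from Hamiltonian flows on the Hardy space \cite{KT}. For potentials polynomial in $\mu$, the hierarchies were obtained from Birkhoff strata, that is, by imposing finitely many equations on the times in a factorisation problem \cite{MMM,KMM}. They were also generated from the KdV and Zakharov--Shabat hierarchies by transformations mixing the times \cite{MAS}. To our knowledge, the general solution has not been described for general rational $U$.

The idea of splitting a Lax pair at its poles is Krichever's; see also \cite{BD}. It cannot be applied to \eqref{SL} as it stands. Factorisation conjugates the polar parts at different poles by different matrices, and this destroys the Sturm--Liouville form. We restore the form by evaluating each piece at its own argument $Y_j$, a polynomial in the spectral parameter whose coefficients satisfy finitely many equations. These equations are akin to those of \cite{MMM,KMM}. Changes of $x$ depending on the spectral parameter also occur in the nonlinear Riemann--Hilbert problem of Manakov and Santini \cite{MS}.

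Section \ref{s2} recalls BKM systems and introduces wave functions and blocks. The splitting theorem is proved in Section \ref{s3}. In Section \ref{s4} we apply it to the four types and to the Cauchy problem. Section \ref{s5} treats decaying solutions of types I and III, for which the Riemann--Hilbert problem can be written directly in terms of the initial data. The conclusion lists what remains open.

\section{BKM systems and their wave functions}\label{s2}

Fix integers $r,n_0,\dots,n_r\ge0$ and $l_1,\dots,l_r\ge1$ with $d=n_0-\sum_{i\ge1}l_in_i\ge0$, and a polynomial $m\not\equiv0$ of degree at most $d$. The field variables are the $n=n_0+\dots+n_r$ coefficients of the monic polynomials $\chi_i=\det(\mu\Id-L_i)$ of degrees $n_i$. Here $L_0\oplus\dots\oplus L_r$ is the Nijenhuis operator of \cite{BKM}. Put
\[
\sigma=\frac{(-1)^d\chi_0}{\chi_1^{l_1}\cdots\chi_r^{l_r}},\qquad U=-\frac{\sigma}{2m}.
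\]
Near $p\in\bar{\mathbb C}$ we use the parameter $z=\mu-p$, or $z=1/\mu$ if $p=\infty$. Let $m_p=m$ for finite $p$ and $m_\infty=(-z)^dm(1/z)$. Let $f_p$ be the order of the zero of $m_p$ at $p$, so that $\sum_pf_p=d$. Since $\chi_0$ is monic, the function
\[
\kappa:=-2m_\infty U\big|_{\mu=\infty}
\]
equals $1$.

Choose $s\ge1$ and $\lambda\in\bar{\mathbb C}$ which is not a root of $\chi_1\cdots\chi_r$. Let $B(x,t,\mu)$ be rational in $\mu$, with no poles other than a pole of order at most $s$ at $\lambda$. The Lax pair of \cite{KM} is
\begin{equation}\label{lax}
\Psi_x=A\Psi,\quad\Psi_t=P\Psi,\qquad
A=\begin{pmatrix}0&1\\U&0\end{pmatrix},\quad
P=\begin{pmatrix}-\frac12B_x&B\\BU-\frac12B_{xx}&\frac12B_x\end{pmatrix}.
\end{equation}
The $s$th flow of the BKM hierarchy at $\lambda$ is the system
\begin{gather}
U_t=-\tfrac12B_{xxx}+2UB_x+U_xB,\label{e1}\\
(\chi_i)_t\equiv B\,(\chi_i)_x\pmod{\chi_i},\qquad i=1,\dots,r,\label{e2}\\
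2z^{2s}m_\lambda\det P=1+O(z^s)\quad\text{at }\lambda,\label{e3}
\end{gather}
together with the normalisation
\begin{equation}\label{e4}
\begin{cases}
B|_{\mu=\infty}=0&\text{if }\lambda\ne\infty,\\
B=\mu^s+\dots,\text{ and \eqref{e3} holds with }O(z^{s+1})&\text{if }\lambda=\infty.
\end{cases}
\end{equation}
The BKM systems themselves have $s=1$. For finite $\lambda$ we have $B=q/(\mu-\lambda)$, and the system is of type I if $f_\lambda=0$ and of type II if $f_\lambda>0$. For $\lambda=\infty$ we have $B=\mu+q$, and the system is of type III if $f_\infty=0$ and of type IV if $f_\infty>0$.

Equations \eqref{e1}, \eqref{e3}, \eqref{e4} are the parametric form of \cite[Theorem 1]{KM}, expanded in $\lambda$, and \eqref{e1} is the compatibility condition of \eqref{lax}. Equation \eqref{e2} also follows from the original system. Indeed, for $i\ge1$ its $i$th group of equations reads $u_t=q(L_i-\lambda\Id)^{-1}u_x$ or $u_t=(L_i+q\Id)u_x$, and $\mathrm d\chi_i\circ(L_i-\mu\Id)=\chi_i\,\mathrm d\operatorname{tr}L_i$. Conversely, \eqref{e2} determines $(\chi_i)_t$ for $i\ge1$, and then \eqref{e1} determines $(\chi_0)_t$. So \eqref{e1}--\eqref{e4} is equivalent to the original system wherever the latter is defined, and we take it as the definition.

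We study germs at the origin $(x,t)=(0,0)$ and fix the values of $\chi_1,\dots,\chi_r$ there. The \emph{singular points} $p_1,\dots,p_M$ are the roots of these values, the points with $f_p>0$, and $\lambda$. Choose disjoint closed discs $D_j$ centred at $p_j$, with boundaries $\Gamma_j$, and a real number $\mu_*\ne0$ outside them. We work in either of two classes.
\begin{itemize}
\item[(A)] All functions are holomorphic in $x$ and $C^\infty$ in $t$. There are no further assumptions.
\item[(S)] All functions are $C^\infty$ in $(x,t)$ and real for real $\mu$. The singular points are real, all $f_p$ and $l_i$ are at most $2$, and at the origin the roots of $\chi_1\cdots\chi_r$ are simple and are not roots of $m$.
\end{itemize}

Consider one disc $D=D_j$, with centre $p$ and boundary $\Gamma$, and put $f=f_p$. Let $\OO$ be the ring of germs, of the chosen class in $(x,t)$, that are holomorphic in $\mu$ near $D$. A function given near $\Gamma$ is said to belong to $\OO$ if it extends to such a germ. An element of $\OO$ equal to $z^e$ at the origin is a unit times a monic polynomial in $z$ of degree $e$, its \emph{Weierstrass polynomial}. One can divide by such an element with a polynomial remainder of degree less than $e$.

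When working over $D_j$, we write $\chi_i$ for the monic factor of $\chi_i$ whose roots lie in $D_j$, and $n_{ij}$ for its degree. Put
\[
\pi=z^f\prod_{i\ge1}\chi_i^{l_i},\qquad
\rho=z^{\lceil f/2\rceil}\prod_{i\ge1}\chi_i^{\lceil l_i/2\rceil},\qquad
\tau=\pi/\rho .
\]
Then $\pi\mid\rho^2$, $\tau^2\mid\pi$, $\tau\mid\rho$ and $\chi_i\mid\rho$. Let $N_j=\deg\rho$. In class (S) we have $N_j\le1$.

Suppose that a matrix $\Psi$ has determinant $1$ and that its second row is the $x$-derivative of its first row $\psi$. Then $\Psi$ satisfies \eqref{lax} with unique functions $U$ and $B$.

\begin{Definition}
A \emph{local wave function} over $D_j$ consists of such a matrix $\Psi$, holomorphic in $\mu$ near $\Gamma_j$, and of monic polynomials $\chi_1,\dots,\chi_r$ in $z$ of degrees $n_{ij}$, subject to the following conditions.
\begin{itemize}
\item At the origin, $\Psi=\Id$ and $\chi_i=z^{n_{ij}}$.
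\item $\pi U\in\OO$.
\item If $p_j\ne\lambda$, then $B\in\OO$ and \eqref{e2} holds.
\item If $p_j=\lambda$, then $z^sB\in\OO$ and \eqref{e3} holds.
\end{itemize}
\end{Definition}

\begin{Definition}
For a nonempty $J\subset\{1,\dots,M\}$, let $\Omega_J$ be the complement in $\bar{\mathbb C}$ of the open discs with indices in $J$. A \emph{$J$-wave function} is a matrix $\Psi$, holomorphic near $\Omega_J$, which is a local wave function (with given $\chi_i$) over each $D_j$, $j\in J$. It is \emph{normalised} if $\psi|_{\mu=\mu_*}=(1,x)$, that is, if $U$ and $B$ vanish at $\mu_*$. For $J=\{1,\dots,M\}$ we simply say \emph{wave function}. A \emph{block at $p_j$} is a normalised $\{j\}$-wave function.
\end{Definition}

By solving \eqref{lax}, we see that wave functions correspond exactly to solutions of \eqref{e1}--\eqref{e3} on which neither \eqref{e4} nor $\kappa=1$ is imposed. The definitions also make sense without the variable $t$, if the conditions on $B$ are dropped.

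\begin{Ex}\label{stationary}
Consider a block at $p_j\ne\lambda$, and call its space variable $y$. The function $B$ has no poles and vanishes at $\mu_*$, so $B=0$. Hence $\Psi$ and the $\chi_i$ do not depend on $t$. With $z_*=z(\mu_*)$, the potential is
\[
U=(z-z_*)\,R(y,z)/\pi(y,z),
\]
where $R$ is any polynomial in $z$ of degree less than $\deg\pi$. Such a block is therefore a set of $f_{p_j}+\sum_i(l_i+1)n_{ij}$ arbitrary functions of $y$, namely the coefficients of $R$ and of the $\chi_i$. The values of the latter at $y=0$ are prescribed. The sum of these numbers over all singular points is $n$.
\end{Ex}

\section{Splitting and assembling of wave functions}\label{s3}

Let $\Theta(y,t,\mu)$ be a local wave function over $D$. Take $Y\in\OO$ with $Y=0$ and $Y_x=1$ at the origin. In class (S) we also require $Y$ to be independent of $\mu$. We write $\Theta(Y)$ for $\Theta(Y(x,t,\mu),t,\mu)$, and similarly for other functions of $y$. Consider the matrices
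\begin{equation}\label{G}
G=\begin{pmatrix}a&c\\g&h\end{pmatrix},\qquad a,h\in\OO,\quad c\in\rho(Y)\OO,\quad g\in\tau(Y)^{-1}\OO .
\end{equation}
Since $\tau\mid\rho$, they form an algebra $\mathcal A$. Those with determinant $1$ form a group $\mathcal G$.

\begin{Definition}
A local wave function $\Psi$ with polynomials $\tilde\chi_i$ is \emph{equivalent} to $\Theta$ over $D$ if, for some $Y$ as above and some $G\in\mathcal G$ equal to $\Id$ at the origin,
\[
\Psi=G\,\Theta(Y)\quad\text{near }\Gamma,
\]
and $\tilde\chi_i$ is the Weierstrass polynomial of $\chi_i(Y)$.
\end{Definition}

This is an equivalence relation, because the maps $x\mapsto Y$ can be inverted and composed, and $\mathcal G$ is a group. Our main result says that the equivalence classes at the singular points determine a normalised wave function and can be prescribed independently.

\begin{Theorem}\label{T1}
The following holds in each of the classes {\rm(A)} and {\rm(S)}.
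\begin{enumerate}
\item Let $\Theta_j$, $j\in J$, be arbitrary local wave functions over $D_j$. There is exactly one normalised $J$-wave function $\Psi$ equivalent to $\Theta_j$ over $D_j$ for all $j\in J$.

It is obtained as follows. Let $Y_j$ be a polynomial in $z$ of degree less than $N_j$ with undetermined coefficients; if $N_j=0$, put $Y_j=x$. Find matrices $\Phi$, holomorphic in $\Omega_J$, and $H_j$, holomorphic in $D_j$, such that
\begin{equation}\label{RH}
\Phi=H_j\,\Theta_j(Y_j)\quad\text{on }\Gamma_j,\qquad\Phi(\mu_*)=\Id .
\end{equation}
Put $(a_j,c_j)=(1,x)H_j$ and determine the coefficients of $Y_j$ from
\begin{equation}\label{implicit}
\oint_{\Gamma_j}\frac{z^e\,c_j}{\rho_j(Y_j)}\,dz=0,\qquad 0\le e<N_j,\quad j\in J .
\end{equation}
Then $\psi=(1,x)\Phi$, and the polynomials of $\Psi$ over $D_j$ are the Weierstrass polynomials of $\chi_i(Y_j)$.

\item For every normalised wave function $\Psi$ and every $j$, exactly one block $\Theta_j$ at $p_j$ is equivalent to $\Psi$ over $D_j$. The map
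\[
\Psi\longmapsto(\Theta_1,\dots,\Theta_M)
\]
is a bijection between normalised wave functions and collections of blocks. It commutes with restriction to $t=0$.
\end{enumerate}
\end{Theorem}

Some comments are in order. The procedure of the first statement computes both directions of the bijection. To extract the $j$th block one applies it to $\Psi$ with $J=\{j\}$. To assemble the blocks one applies it with $J=\{1,\dots,M\}$.

Problem \eqref{RH} is linear. The only nonlinear step is \eqref{implicit}, which for full $J$ consists of $\sum_p\lceil f_p/2\rceil+\sum_{i\ge1}n_i\lceil l_i/2\rceil$ scalar equations. These equations say that $c_j$ is divisible by $\rho_j(Y_j)$. Indeed, write $c_j/\rho_j(Y_j)$ as a holomorphic function plus a proper fraction with denominator of degree $N_j$. Then \eqref{implicit} says that the fraction is $O(z^{-N_j-1})$ as $z\to\infty$, which forces it to vanish.

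\begin{proof}[Proof of Theorem \ref{T1}]
We need three lemmas. The first shows that $\mathcal G$ respects the pole structure, including the motion of the poles.

\begin{Lemma}\label{L1}
Let $\Theta$ and $Y$ be as above, and let $G\in\mathcal G$ equal $\Id$ at the origin. Suppose that the second row of $\Psi=G\Theta(Y)$ is the $x$-derivative of the first. Then $\Psi$, with the Weierstrass polynomials of $\chi_i(Y)$, is a local wave function.
\end{Lemma}

\begin{proof}
We mark the objects belonging to $\Psi$ by a tilde. Those belonging to $\Theta$ are evaluated at $y=Y$. We have
\begin{equation}\label{gauge}
\tilde A=G_xG^{-1}+Y_x\,GAG^{-1},\qquad\tilde P=G_tG^{-1}+G(P+Y_tA)G^{-1}.
\end{equation}
Put $\beta=B+Y_t$. The entries $\tilde A_{12}$, $\tilde A_{21}$ and $\tilde P_{12}$ give
\begin{align}
1&=ac_x-ca_x+Y_x(a^2-c^2U),\label{i1}\\
\tilde U&=hg_x-gh_x+Y_x(h^2U-g^2),\label{i2}\\
\tilde B&=ac_t-ca_t+\beta(a^2-c^2U)+acB_y+\tfrac12c^2B_{yy}.\label{i3}
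\end{align}
Both $g^2$ and $g_x$ lie in $\tau^{-2}\OO$, and $\tau^2\mid\pi$. Hence $\pi\tilde U\in\OO$. Since $\pi\mid\rho^2$, we have $c^2U\in\OO$. Hence $\tilde B\in\OO$ if $p\ne\lambda$, and $z^s\tilde B\in\OO$ if $p=\lambda$.

Let $p\ne\lambda$, and let $\chi$ be one of the $\chi_i$. We compute modulo $\chi(Y)$. By \eqref{e2} for $\Theta$,
\[
\partial_t[\chi(Y)]\equiv\beta\chi_y,\qquad\partial_x[\chi(Y)]=Y_x\chi_y .
\]
Write $c=\chi(Y)\hat c$ with $\hat c\in\OO$, and put $W=a^2-c^2U+a\hat c\chi_y\in\OO$. Then \eqref{i1} and \eqref{i3} become $1\equiv Y_xW$ and $\tilde B\equiv\beta W$. Therefore
\[
\tilde B\,\partial_x[\chi(Y)]\equiv\beta\chi_y\equiv\partial_t[\chi(Y)].
\]
This congruence is preserved when $\chi(Y)$ is multiplied by a unit, so \eqref{e2} holds for $\Psi$.

Let $p=\lambda$. Then $D$ contains no moving poles, and $\pi=z^f$. Conjugate all matrices by $\operatorname{diag}(z^{-f/4},z^{f/4})$, which does not change determinants. After this, as $z\to0$, the matrices $G^{\pm1}$, $G_x$, $G_t$ are bounded, $A=O(|z|^{-f/2})$ and $P=O(|z|^{-s-f/2})$. Thus \eqref{gauge} gives $\det\tilde P=\det P+O(z^{-s-f})$. Since $m_\lambda=O(z^f)$, condition \eqref{e3} holds for $\Psi$.
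\end{proof}

The second lemma makes the problem finite-dimensional.

\begin{Lemma}\label{L2}
If $\Psi$ is equivalent to $\Theta$ over $D_j$, then $Y$ can be chosen to be a polynomial in $z$ of degree less than $N_j$, or $Y=x$ if $N_j=0$.
\end{Lemma}

\begin{proof}
In class (S) with $N_j=1$ there is nothing to prove. Otherwise, let $\Psi=G\Theta(Y)$ and write
\[
Y=\hat Y+\rho(Y)\varepsilon,\qquad\varepsilon\in\OO,
\]
where $\hat Y$ is the remainder of the division if $N_j>0$, and $\hat Y=x$ if $N_j=0$. At the origin $\hat Y=\varepsilon=0$. If $N_j>0$, differentiation at the origin gives $1=\hat Y_x+z^{N_j}\varepsilon_x$, so $\hat Y_x=1$ there.

Put $Y_\alpha=\hat Y+\alpha\rho(Y)\varepsilon$ for $0\le\alpha\le1$. Since $\chi_i(Y)$ divides $\rho(Y)$, we have $\chi_i(Y_\alpha)\in\chi_i(Y)(1+\varepsilon\OO)$. Thus $\chi_i(Y_\alpha)$ is a unit multiple of $\chi_i(Y)$, and $\mathcal A$ is the same for all $Y_\alpha$. The matrix $T_\alpha=\Theta(Y_\alpha)\Theta(\hat Y)^{-1}$ solves
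\[
\frac{dT_\alpha}{d\alpha}=\rho(Y)\,\varepsilon\,A(Y_\alpha)\,T_\alpha,\qquad T_0=\Id .
\]
The coefficient matrix belongs to $\mathcal A$, because $\rho\tau U\in\OO$. So do all Picard iterates. For fixed $(x,t)$ the conditions \eqref{G} are preserved under uniform convergence on $\Gamma$, and hence $T_1\in\mathcal G$. Also $T_1=\Id$ at the origin, and $\Psi=(GT_1)\Theta(\hat Y)$.
\end{proof}

\begin{Lemma}\label{L3}
For small $(x,t)$ and small $Y_j$, problem \eqref{RH} has a unique solution. The equations \eqref{implicit} have a unique small solution $Y_j(x,t)$. It belongs to the chosen class, and $Y_j=0$, $(Y_j)_x=1$ at the origin.
\end{Lemma}

\begin{proof}
A H\"older function on $\bigcup_{j\in J}\Gamma_j$ is uniquely the sum of a function holomorphic in the discs and a function holomorphic in $\Omega_J$ and vanishing at $\mu_*$. Let $\Pi$ be the bounded projection onto the first summand. Let $V$ equal $\Theta_j(Y_j)$ on $\Gamma_j$, and let $H$ equal $H_j$ there. Problem \eqref{RH} is the linear equation
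\[
H+\Pi\bigl(H(V-\Id)\bigr)=\Id .
\]
As $V$ is close to $\Id$, it is uniquely solved by the Neumann series, and $H$ depends holomorphically on $V$. The jump relation continues $\Phi$ and $H_j$ across $\Gamma_j$. By Liouville's theorem, $\det\Phi=\det H_j=1$.

At $x=t=0$, $Y_j=0$ we have $\Phi=H_j=\Id$ and $c_j=0$, so \eqref{implicit} holds. We linearise in $x$ and $Y_j$ at this point. To first order $\Theta_j(Y_j)=\Id+Y_jA_j$, whence
\[
\Phi_{12}=(H_j)_{12}+Y_j\quad\text{on }\Gamma_j .
\]
The right side is holomorphic in $D_j$. So, to first order, $\Phi_{12}$ is constant in $\mu$, and it is zero because $\Phi(\mu_*)=\Id$. Hence $c_j=x-Y_j$ to first order. Since $\rho_j=z^{N_j}$ at the origin, the linearised equations \eqref{implicit} read
\[
Y_j\equiv x\pmod{z^{N_j}} .
\]
They have the unique solution $Y_j=x$, and the implicit function theorem applies.

In class (S) the unknowns $Y_j$ are real numbers. By uniqueness, $\Phi$ and $H_j$ commute with complex conjugation. So the equations \eqref{implicit}, divided by $2\pi i$, are real, and we use the real implicit function theorem.
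\end{proof}

We turn to the first statement of the theorem, beginning with existence. Take $Y_j$ from Lemma \ref{L3}, put $\psi=(1,x)\Phi$, and let $\Psi$ have rows $\psi$, $\psi_x$. Fix $j$ and drop it from the notation. Near $\Gamma$ we have $\psi=(a,c)\Theta(Y)$. Differentiating, we get $\Psi=G\Theta(Y)$ with
\begin{equation}\label{gh}
g=a_x+cY_xU,\qquad h=aY_x+c_x .
\end{equation}
By \eqref{implicit}, $c\in\rho(Y)\OO$, and so $G\in\mathcal A$. Therefore $\det\Psi=ah-cg$ extends holomorphically into every disc. It is also holomorphic in $\Omega_J$ and equals $1$ at $\mu_*$. Hence $\det\Psi=1$ and $G\in\mathcal G$.

At the origin $a=1$ and $c=0$, so $h=1$ and $\psi_x=(g,1)$ with $g=a_x$. The first component of $\psi_x$ at the origin is thus holomorphic on $\bar{\mathbb C}$. It vanishes at $\mu_*$, so it is zero, and $G=\Id$ at the origin. By Lemma \ref{L1}, $\Psi$ is a normalised $J$-wave function with the required equivalences.

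For uniqueness, let $\Psi$ be any such function. By Lemma \ref{L2}, $\psi=(a_j,c_j)\Theta_j(Y_j)$ near $\Gamma_j$, where $Y_j$ has the form prescribed in the theorem, $a_j\in\OO$ and $c_j\in\rho_j(Y_j)\OO$. Solve \eqref{RH} with these $Y_j$. The row $\psi\Phi^{-1}=(a_j,c_j)H_j^{-1}$ is holomorphic on $\bar{\mathbb C}$, so it equals its value $(1,x)$ at $\mu_*$. Thus the $Y_j$ satisfy \eqref{implicit}, and they coincide with those of Lemma \ref{L3}. This determines $\psi$ and the polynomials.

Now consider the second statement. The first statement with $J=\{j\}$ shows that every equivalence class over $D_j$ contains exactly one block. With $J=\{1,\dots,M\}$ it shows that every collection of classes comes from exactly one normalised wave function. This gives the bijection. Finally, an equivalence restricts to an equivalence at $t=0$, and the whole proof is valid without the variable $t$. By uniqueness, the bijection commutes with this restriction.
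\end{proof}

\section{General solution of the four types of BKM systems and examples}\label{s4}

\subsection{Returning to the original variable $x$}

Wave functions need not satisfy \eqref{e4} and $\kappa=1$. We recover these conditions by a reciprocal transformation; for such transformations in the case of fixed poles see \cite{CLZ}.

Call a change of variable $x'=\xi(x,t)$ \emph{admissible} if $\xi(x,0)=x+O(x^3)$. These changes form a group, which acts by
\[
\psi'=\xi_x^{1/2}\psi,\qquad B'=\xi_xB-\xi_t .
\]
The corresponding matrix $G$ is lower triangular, independent of $\mu$, and equal to $\Id$ at the origin. By Lemma \ref{L1}, the result is again a wave function, equivalent to the old one over each disc. Each orbit contains exactly one normalised wave function, obtained by taking $x'=(\psi_2/\psi_1)|_{\mu=\mu_*}$, where $\psi=(\psi_1,\psi_2)$.

Let $b$ be the coefficient of $z^{-s}$ in $B$ at $\lambda$. Consider the following condition at the origin:
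\begin{equation}\tag{N}\label{N}
\begin{cases}
b=1,\ b_x=0&\text{if }\lambda=\infty,\\
\kappa=1,\ \kappa_x=0&\text{if }\lambda\ne\infty\text{ and }f_\infty>0.
\end{cases}
\end{equation}
In the remaining case $\infty$ is not a singular point, and \eqref{N} is void.

\begin{Lemma}\label{L4}
Condition \eqref{N} is preserved by equivalence over the disc at $\infty$. A wave function is taken to the wave function of a solution of \eqref{e1}--\eqref{e4}, with $\kappa\equiv1$, by an admissible change if and only if it satisfies \eqref{N}. This change is unique.
\end{Lemma}

\begin{proof}
We use the notation of Lemma \ref{L1}. The disc at $\infty$ contains no moving poles.

If $\lambda=\infty$, then at the origin \eqref{gauge} gives $\tilde P-P=G_t+Y_tA$, whose first row is holomorphic. The first row of $P$ is $(-\frac12B_y,B)$, so the values of $b$ and $b_x$ at the origin are preserved.

Let $\lambda\ne\infty$ and $f=f_\infty>0$. The conjugation used in Lemma \ref{L1} gives $\det\tilde A=Y_x^2\det A+O(|z|^{-f/2})$. Hence $\tilde\kappa=Y_x^2\kappa(Y)$, with $Y$ taken at $z=0$. Put $t=0$. Since $G=\Id$ at the origin, $c/\rho=O(x)$, and \eqref{gh} gives $a=1+O(x^2)$. At $z=0$ we have $c=c_x=0$ and $c^2U=O(x^2)$, so \eqref{i1} yields $Y_x=1+O(x^2)$. Thus the values of $\kappa$ and $\kappa_x$ at the origin are preserved.

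This proves the first claim. It also shows that \eqref{N} is necessary, since solutions satisfy it. For sufficiency and uniqueness we distinguish three cases.

\emph{Case $\lambda=\infty$.} To make $B$ monic we must take $\xi_x=1/b$, which is admissible by \eqref{N}. Only the shifts $x\mapsto x+\eta(t)$ with $\eta(0)=0$ remain. Now the leading term of \eqref{e3} gives $\kappa\equiv1$, so $m_\infty U_t=O(z)$. Write
\[
2z^{2s}m_\infty\det P=1+\gamma z^s+O(z^{s+1}).
\]
By \eqref{e1}, $(\det P)_x=-BU_t$, and hence $\gamma$ depends only on $t$. A shift replaces $\gamma$ by $\gamma-2\eta_t$. So exactly one shift gives \eqref{e4}.

\emph{Case $\lambda\ne\infty$, $f_\infty>0$.} To obtain $\kappa\equiv1$ we must take $\xi_x=\sqrt\kappa$, which is admissible by \eqref{N}. The leading term of \eqref{e1} at $\infty$ then shows that $B|_{\mu=\infty}$ depends only on $t$. Exactly one shift makes it zero.

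\emph{Case $\lambda\ne\infty$, $f_\infty=0$.} Here $\psi$ is holomorphic at $\mu=\infty$. The conditions $\kappa\equiv1$ and \eqref{e4} say that $\psi|_{\mu=\infty}=(\cosh\omega x,\ \omega^{-1}\sinh\omega x)$, where $\omega^2=-1/(2m_\infty(\infty))$. The unique change achieving this is given by $\omega^{-1}\tanh\omega x'=(\psi_2/\psi_1)|_{\mu=\infty}$, and it is admissible.

In each case $\chi_0=-2(-1)^dmU\prod_{i\ge1}\chi_i^{l_i}$, with the full polynomials $\chi_i$, is a polynomial. It is monic of degree $n_0$ because $\kappa\equiv1$.
\end{proof}

\subsection{The general solution and the Cauchy problem}

By the \emph{$\ell$-component coupled KdV system} we mean the BKM IV system with $r=0$, $n=\ell$ and constant $m$. For $\ell=1$ it is the KdV equation $v_t=\frac m2v_{xxx}+\frac32vv_x$. For $\ell=2$ it is the Kaup--Boussinesq system.

\begin{Theorem}\label{T2}
Consider any flow of any BKM hierarchy, in class {\rm(A)} or {\rm(S)}, and put $\ell=f_\lambda$. Theorem \ref{T1} and Lemma \ref{L4} give a bijection between germs of solutions, with prescribed $\chi_1,\dots,\chi_r$ at the origin, and collections of blocks in which the block at $\infty$ satisfies \eqref{N}. The blocks at the points $p_j\ne\lambda$ do not depend on $t$. Together they consist of $n-\ell$ functions of one variable, which are arbitrary up to finitely many conditions at $0$.

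For the BKM systems themselves, the block at $\lambda$ is as follows.
\begin{enumerate}
\item For types I and III, it has $U=0$ and $B=(z^{-1}-z_*^{-1})\,b$, where
\[
b=b_0(t)+b_1(t)y+b_2(t)y^2,\qquad 2b_0b_2-\tfrac12b_1^2=1/m_\lambda(\lambda).
\]
It is thus an arbitrary curve on a quadric surface. For type III, \eqref{N} fixes the initial point of the curve.
\item For type IV, it is, after an admissible change of $y$, an arbitrary solution of the $\ell$-component coupled KdV system. For type II, it is such a solution together with two constants.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{L4}, solutions correspond bijectively to normalised wave functions satisfying \eqref{N}, and \eqref{N} can be checked on the block at $\infty$. Theorem \ref{T1} and Example \ref{stationary} now give the first part.

Let $s=1$. For the block at $\lambda$, the function $B$ has at most a simple pole and vanishes at $\mu_*$, so $B=(z^{-1}-z_*^{-1})b$. If $\ell=0$, then $U$ has no poles and vanishes at $\mu_*$, so $U=0$. Equations \eqref{e1} and \eqref{e3} become $b_{yyy}=0$ and $m_\lambda(\lambda)(bb_{yy}-\frac12b_y^2)=1$. This is the first statement.

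If $\ell>0$, take $\nu=1/z$ as the spectral parameter. Then $U=U_\ell\nu^\ell+\dots$ is a polynomial in $\nu$, and \eqref{e3} reads
\begin{equation}\label{bU}
-2m^\circ U_\ell b^2=1,\qquad m^\circ=(z^{-\ell}m_\lambda)|_{z=0}.
\end{equation}
So the blocks at $\lambda$ are exactly the normalised wave functions of the coupled KdV system with $m=(-1)^\ell m^\circ$. For type IV they satisfy \eqref{N}, and Lemma \ref{L4} identifies them with the solutions of this system.

For type II there is no condition on $b$ at the origin, except that $b\ne0$ by \eqref{bU}. The changes $y=y'/(\alpha_0+\alpha_1y')$, $\alpha_0\ne0$, preserve the vanishing of $U$ and $B$ at $\mu_*$. They replace the values $(b,b_y)$ at the origin by $(\alpha_0b,\ b_y+2\alpha_1b)$. Exactly one of them gives $(1,0)$, and Lemma \ref{L4} then applies. The two constants are $\alpha_0$ and $\alpha_1$.
\end{proof}

\begin{Corollary}\label{C1}
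Consider a BKM system of type II, with a chosen branch of $q=\sigma(\lambda)^{-1/2}$, or of type IV. Each initial germ $u_0(x)$ determines an initial germ $v_0(y)$ for the $\ell$-component coupled KdV system. The local BKM solutions with initial value $u_0$ correspond bijectively to the local coupled KdV solutions with initial value $v_0$.

If $\ell=1$, then in class {\rm(S)} every $u_0$ has a local solution, obtained from the inverse scattering method for KdV and from \eqref{RH}, \eqref{implicit}.
\end{Corollary}

\begin{proof}
Splitting and assembling commute with restriction to $t=0$. The changes of variable used above are determined at $t=0$ by $U$ and $b$ at $t=0$, and $b$ is determined by $U$ and the choice of branch. This gives the first claim.

For the second, extend the smooth germ $v_0$ to a compactly supported function. The inverse scattering method gives a smooth solution of KdV with this initial value \cite{Ta}. Assemble its germ with the stationary blocks of $u_0$.
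\end{proof}

\begin{Ex}
System \eqref{example} is the BKM IV system with $r=1$, $n_0=2$, $n_1=l_1=1$ and $m=1$. Here $\sigma=-\mu+v+w/(\mu-p)$ and $B=\mu+v/2$. All its real smooth solutions are of class (S). The singular points are $\infty$ and $p(0,0)$.

The block at $\infty$ is a solution of $v_t=\frac12v_{xxx}+\frac32vv_x$. The other block is the equation
\[
\theta_{yy}=\frac{(\mu-\mu_*)R(y)}{\mu-p_0(y)}\,\theta
\]
with arbitrary functions $R$ and $p_0$. The unknowns $Y_1$, $Y_2$ are real numbers, and \eqref{implicit} reads
\[
c_1|_{\mu=\infty}=0,\qquad c_2|_{\mu=p_0(Y_2)}=0 .
\]
The pole of the assembled potential is $p=p_0(Y_2)$. So $Y_2$ labels the characteristics of the last equation of \eqref{example}.
\end{Ex}

\begin{Remark}
Section \ref{s3} applies without change to wave functions of several times, each with its own $\lambda$ and $s$, since the conditions on $B$ are checked for each time separately. By the argument of Example \ref{stationary}, a block depends only on the times attached to its own singular point.

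For instance, suppose that all $f_p\le1$ and that the roots of $m$ are not roots of $\chi_1\cdots\chi_r$ at the origin. The block at a root has potential $R(y,t)(z^{-1}-z_*^{-1})$, which is the Harry Dym spectral problem. A joint wave function of flows at the $d$ roots therefore splits into $d$ independent wave functions of Harry Dym flows and the stationary blocks of the moving poles.
\end{Remark}

\section{Decaying solutions of BKM I and BKM III systems}\label{s5}

The free curve in Theorem \ref{T2} appears because the constraint is an ODE for $q$. On the line this freedom is removed by the behaviour at infinity. We show that the whole problem \eqref{RH} can then be written in terms of the initial data, with exponential dependence on time.

Consider a smooth solution of type I or III on $\mathbb R\times(-T,T)$, of class (A) or (S) near the origin. Suppose that the field variables and $q$ differ from constants by functions that decay, with all derivatives, faster than any power of $|x|$, locally uniformly in $t$. Suppose that $\lambda$ is not a root of $\chi_1\cdots\chi_r$ for these constants either.

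Let $U^\circ(\mu)$ and $B^\circ(\mu)$ be the limits of $U$ and $B$, and assume that $U^\circ(\lambda)\notin(-\infty,0]$. For $\mu$ near $\lambda$, put $k=\sqrt{U^\circ}$ with $\operatorname{Re}k>0$. Equation \eqref{SL} has Jost solutions $\varphi_\pm\sim e^{\mp kx}$ as $x\to\pm\infty$, holomorphic in $\mu$. Let $F(x,t,\mu)$ be the Wronski matrix of $(\varphi_+,\varphi_-)$. Assume that $\det F(0,0,\lambda)\ne0$, that is, $\lambda$ is not an eigenvalue of the initial potential. Choose the disc at $\lambda$ so small that $F(0,0,\mu)$ is holomorphic and invertible on it.

\begin{Theorem}\label{T3}
Let $\Psi_0(y,\mu)$ be the wave function of the initial data, and put
\[
K(\mu)=-kB^\circ\,F(0,0,\mu)\,E\,F(0,0,\mu)^{-1},\qquad E=\operatorname{diag}(1,-1).
\]
Near the origin, the normalised wave function of the solution is given by \eqref{RH}, \eqref{implicit} with
\[
\Theta_j=\Psi_0(y,\mu)\quad\text{for }p_j\ne\lambda,\qquad
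\Theta_j=\Psi_0(y,\mu)\,e^{tK(\mu)}\quad\text{for }p_j=\lambda .
\]
\end{Theorem}

\begin{proof}
By Theorem \ref{T1}, it suffices to show that the wave function $\Psi$ of the solution is equivalent to $\Theta_j$ over each $D_j$.

For $p_j\ne\lambda$, the block of $\Psi$ does not depend on $t$. So it coincides with the block of $\Psi_0$, which is equivalent to $\Psi_0$.

Let $\mu$ be near $\lambda$, $\mu\neq\lambda$. By \eqref{e1}, the function $(\partial_t-B\partial_x+\frac12B_x)\varphi_\pm$ solves \eqref{SL}. Its asymptotics at $\pm\infty$ shows that it equals $\pm kB^\circ\varphi_\pm$. Hence $Fe^{-tkB^\circ E}$ solves both equations \eqref{lax}, and
\[
\Psi=F(x,t)\,e^{-tkB^\circ E}F(0,0)^{-1}=G\,\Psi_0\,e^{tK},\qquad G=F(x,t)F(x,0)^{-1}.
\]
The matrix $G$ is holomorphic in the disc, has determinant $1$, and equals $\Id$ at the origin. Since $\rho=\tau=1$ over this disc, $G\in\mathcal G$. By Lemma \ref{L1}, applied with $G^{-1}$ and $Y=x$, the matrix $\Psi_0e^{tK}$ is a local wave function equivalent to $\Psi$.
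\end{proof}

Any point of the initial line at which the solution is of class (A) or (S) can serve as the origin. Near such a point, the solution is therefore determined by its initial data and its limits at infinity.

\section{Conclusion}

The Lax pairs of \cite{KM} rewrite BKM systems as compatibility conditions. We have shown that they also produce all local solutions in the classes (A) and (S). Every pole other than $\lambda$, fixed or moving, contributes only stationary data and finitely many implicit equations. The remaining dynamics is explicit for types I and III. For types II and IV it is governed by a system that depends only on the multiplicity $f_\lambda$ and one constant.

The results are local in $(x,t)$, and the splitting depends on the base point. They do not amount to a global scattering theory on the line. For types II and IV we have not identified which of the coupled KdV solutions in Corollary \ref{C1} corresponds to a decaying BKM solution. For $f_\lambda\ge2$ the reduction ends at the coupled KdV system, which we do not solve here. For non-real poles, or poles of order at least three, we use analyticity in $x$, because $Y_j$ is then complex or depends on $\mu$.

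A natural next step is to continue \eqref{RH}, \eqref{implicit} away from the base point. This requires control of the solvability of the factorisation, of the Jacobian of \eqref{implicit}, and of the passage of moving poles through the contours. System \eqref{example}, which needs only two real implicit equations, is the simplest case in which to attempt it.

\end{document}
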